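\documentclass[11pt,a4paper]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Feedback vertex sets in planar digraphs of small digirth]{Feedback
vertex sets in planar digraphs\\ of digirth four and five}
\author{Claude}
\date{Autonomous unpublished manuscript}

\sloppy

\begin{abstract}
We show that a planar digraph on $n\ge 2$ vertices can be made acyclic by
deleting at most $\tfrac{5n-8}{12}$ vertices if its directed cycles have length
at least 4, and at most $\tfrac{19n-35}{60}$ vertices if they have length at
least 5. This improves the bound $\tfrac{6n-8}{13}$ of Dreyer and the bound
$\tfrac{n-2}{3}$ of Dreyer, Pinlou and Valicov. The proof combines the
Lucchesi--Younger theorem with cyclic colorings of plane graphs.
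\end{abstract}

\maketitle

A set of vertices of a digraph $G$ is a \emph{feedback vertex set} if it meets
every directed cycle, and $\tau(G)$ is the smallest size of such a set. The
\emph{digirth} of $G$ is the length of a shortest directed cycle, or $+\infty$
if there is none. Let $f_g(n)$ be the largest value of $\tau(G)$ among planar
digraphs with $n$ vertices and digirth at least $g$.

Knauer, Valicov and Wenger~\cite{KVW17} proved that
$f_g(n)\ge\tfrac{n-1}{g-1}$ for infinitely many $n$. Improving on Golowich and
Rolnick~\cite{GR15}, Esperet, Lemoine and Maffray~\cite{ELM17} obtained
$f_5(n)\le\tfrac{2n-5}{4}$ and $f_g(n)\le\tfrac{2n-6}{g}$ for $g\ge 6$, and
asked for the value of $f_g(n)$. The bound $f_4(n)\le\tfrac n2$ follows from
the 2-coloring theorem of Li and Mohar~\cite{LM17}. Recently, Dreyer, Pinlou
and Valicov~\cite{DPV26} proved that $f_g(n)\le\tfrac{n-2}{g-2}$, and gave
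constructions that come very close to this bound when $g\ge 6$. For $g=4$ and
$g=5$, however, their constructions only reach $\tfrac n3$ and $\tfrac n4$.
Dreyer~\cite{Dre26} then showed that $f_3(n)\le\tfrac{5n-6}{9}$ and
$f_4(n)\le\tfrac{6n-8}{13}$.

We improve the upper bounds for digirth 4 and 5. Our result falls short of
determining $f_4(n)$ and $f_5(n)$. It also gives nothing new for $g=3$, where
Albertson's question of whether $f_3(n)\le\tfrac n2$ remains open.

\begin{thm}\label{th:main}
For every $n\ge 2$, we have $f_4(n)\le\tfrac{5n-8}{12}$ and
$f_5(n)\le\tfrac{19n-35}{60}$.
\end{thm}

The earlier proofs based on the Lucchesi--Younger theorem pay one vertex for
each arc of a feedback arc set. This is wasteful at a vertex where several
directed faces meet. Euler's formula shows that either such vertices are
numerous, or the feedback arc set is already small. In the first case, we use a
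coloring to select many of them that do not interfere with each other, and we
delete them before applying the Lucchesi--Younger theorem.

\smallskip

In a plane digraph, an \emph{angle} at a vertex $v$ is a corner of a face at
$v$. It is formed by two arcs that are consecutive around $v$. The angle is a
\emph{turn} if one of these arcs enters $v$ and the other leaves $v$, and a
\emph{switch} otherwise. The number of turns at $v$ is even, and we denote it
by $2k(v)$. If $k(v)\ge1$, the turns divide the arcs around $v$ into $2k(v)$
\emph{bundles}, which alternately enter and leave $v$. We set
\[
A(G)=\sum_{v\in V(G)}k(v).
\]
An arc $e$ is \emph{isolated} at its end $u$ if both angles at $u$ that contain
$e$ are turns.

We need two lemmas. The first one also follows from the main theorem
of~\cite{DPV26}, but it has a short direct proof. The Lucchesi--Younger
theorem~\cite{LY78} is used in the following form: in a planar digraph, the
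minimum number of arcs meeting all directed cycles is equal to the maximum
number of arc-disjoint directed cycles.

\begin{lem}\label{lem:1}
If $G$ is a plane digraph of digirth at least $g$, then $\tau(G)\le A(G)/g$.
\end{lem}

\begin{proof}
For each vertex $v$ with $k(v)\ge1$ and each of the $k(v)$ bundles entering
$v$, create a new vertex $v'$, redirect the arcs of the bundle to $v'$, and add
a \emph{special} arc from $v'$ to $v$. The resulting digraph $G'$ is planar and
has $A(G)$ special arcs. Contracting them gives a bijection between the
directed cycles of $G'$ and those of $G$. In particular, each directed cycle of
$G'$ contains at least $g$ special arcs, so $G'$ has at most $A(G)/g$
arc-disjoint directed cycles. Hence some set of at most $A(G)/g$ arcs meets all
directed cycles of $G'$. After contraction of the special arcs, the heads of
these arcs form a feedback vertex set of $G$.
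\end{proof}

\begin{lem}\label{lem:2}
Let $G$ be a plane digraph, let $S\subseteq V(G)$, and let $E$ be a set of arcs
with exactly one end in $S$. Assume that each arc of $E$ is isolated at its end
outside $S$, and that no two arcs of $E$ form an angle at a vertex outside $S$.
Then
\[
A(G-S)\le A(G)-\sum_{v\in S}k(v)-|E|.
\]
\end{lem}

\begin{proof}
Fix $u\notin S$, and delete the arcs of $E$ incident with $u$ one at a time.
Deleting an arc that is isolated at $u$ replaces two turns by a switch, so it
decreases $k(u)$ by 1. The other arcs of $E$ at $u$ remain isolated, because
the angles containing them are unchanged. Deleting the remaining arcs between
$u$ and $S$ does not increase $k(u)$. Summing over all $u\notin S$ gives the
result.
\end{proof}

A \emph{cyclic coloring} of a plane graph is a vertex coloring in which
distinct vertices on a common face receive distinct colors. We use the
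following results of Borodin~\cite{Bor84,Bor95} and of Borodin, Sanders and
Zhao~\cite{BSZ99}.

\begin{thm}\label{th:cyclic}
Let $H$ be a plane graph whose faces are bounded by cycles of length at most
$g$. Then $H$ has a cyclic coloring with 6 colors if $g=4$, and with 8 colors
if $g=5$.
\end{thm}

Parallel edges may be allowed in Theorem~\ref{th:cyclic}. Indeed, if two
parallel edges bound a face, we delete one of them. If they have vertices on
both sides, we color the two sides separately by induction, each with a single
copy of the edge, and permute the colors on one side.

\bigskip

\noindent\emph{Proof of Theorem~\ref{th:main}.}
Let $g\in\{4,5\}$, and let $G$ be a planar digraph with $n\ge 2$ vertices and
digirth at least $g$. Set $\alpha=\tfrac5{12}$ if $g=4$, and
$\alpha=\tfrac{19}{60}$ if $g=5$. Our goal can be written as
\begin{equation}\label{eq:goal}
\tau(G)\le 1+\alpha(n-g).
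\end{equation}
The right-hand side is positive, so we can assume that $G$ has a directed
cycle. We keep only one arc from each class of parallel arcs, and delete all
arcs that lie on no directed cycle. The underlying graph is now simple, and its
blocks $G_1,\ldots,G_p$ with at least one edge are 2-connected and strongly
connected. If $G_i$ has $n_i$ vertices, then $\sum_i(n_i-1)\le n-1$. Since
$\alpha(g-1)\ge1$, if each $G_i$ satisfies~\eqref{eq:goal} then
\[
\tau(G)\le\sum_{i=1}^p\tau(G_i)\le
\alpha(n-1)+p\bigl(1-\alpha(g-1)\bigr)\le 1+\alpha(n-g).
\]
It is therefore enough to consider the case where $G$ is simple, 2-connected
and strongly connected. Fix a planar embedding of $G$. Every face is bounded by
a cycle, and $k(v)\ge 1$ for every vertex $v$. We write
\[
s=A(G)-n=\sum_{v}(k(v)-1).
\]

\smallskip

We start with a consequence of Euler's formula. Each face $F$ has an even
number of switches, say $2r(F)$. We call $F$ \emph{directed} if $r(F)=0$, that
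is, if its boundary is a directed cycle. Let $d$ be the number of directed
faces, and let $x$ be the sum of $r(F)-1$ over the other faces. If $G$ has $m$
arcs, then it has $2m$ angles, so $m=A(G)+\sum_F r(F)$. Since $G$ has $m-n+2$
faces, we obtain
\begin{equation}\label{eq:index}
s+2=\sum_F\bigl(1-r(F)\bigr)=d-x.
\end{equation}
This is the combinatorial Poincar\'e index formula (see~\cite{Gla73}). Related
identities are used for feedback vertex sets in~\cite{DPV26,LSX26}.

Every directed face has length at least $g$. In each of them we \emph{mark} $g$
consecutive angles. All marked angles are turns. Let $j(v)$ be the number of
unmarked turns at $v$, and let $t=\sum_v j(v)$. Counting turns gives
$2(n+s)=gd+t$. Together with~\eqref{eq:index}, this yields
\begin{equation}\label{eq:euler}
(g-2)s+t+gx=2n-2g.
\end{equation}
Let $z(v)$ be the number of switches at $v$ that lie in a face $F$ with
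$r(F)\ge2$. Since $2r\le4(r-1)$ for $r\ge 2$, we have
\begin{equation}\label{eq:z}
\sum_v z(v)\le 4x.
\end{equation}

\smallskip

A bundle at $v$ is \emph{good} if the two turns delimiting it are marked. Let
$E(v)$ be the set of arcs that belong to a good bundle at $v$ and are isolated
at their other end.

\begin{claim}\label{cl:1}
Every vertex $v$ satisfies $|E(v)|\ge 2k(v)-2j(v)-z(v)$.
\end{claim}

Each turn delimits two bundles, so at least $2k(v)-2j(v)$ bundles at $v$ are
good. It suffices to show that each good bundle contains an arc of $E(v)$, or
two consecutive arcs forming a switch counted by $z(v)$.

Let $e_1,\ldots,e_\ell$ be the arcs of a good bundle, in their order around
$v$, and let $u_i$ be the other end of $e_i$. Let $F_0,\ldots,F_\ell$ be the
faces such that $e_i$ lies between $F_{i-1}$ and $F_i$. The faces $F_0$ and
$F_\ell$ contain marked angles, so they are directed. Choose the largest $i$
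such that the angle of $F_{i-1}$ at $u_i$ is a turn. Such an index exists,
since $i=1$ has this property.

If the angle of $F_i$ at $u_i$ is also a turn, then $e_i\in E(v)$. Otherwise
$F_i$ is not directed, so $i<\ell$. By the choice of $i$, the angle of $F_i$ at
$u_{i+1}$ is a switch. Thus $F_i$ has switches at the three distinct vertices
$u_i,v,u_{i+1}$. It follows that $r(F_i)\ge2$, and the angle formed by $e_i$
and $e_{i+1}$ is counted by $z(v)$. This proves Claim~\ref{cl:1}.\hfill$\Box$

\medskip

We now select sets of vertices to which Lemma~\ref{lem:2} applies. Let $c=6$ if
$g=4$, and $c=8$ if $g=5$.

\begin{claim}\label{cl:2}
The vertices of $G$ can be partitioned into $c$ independent sets such that, for
any two distinct vertices $v,v'$ in the same set, no arc of $E(v)$ forms an
angle with an arc of $E(v')$.
\end{claim}

We build a plane graph $H$, possibly with parallel edges, by adding chords
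inside the faces of the underlying graph of $G$.
\begin{itemize}
\item In each directed face of length more than $g$, join the vertices of the
first and last marked angles.
\item In each non-directed face $F$ of length at least 4, join $v$ and $v'$
whenever $v,u,v'$ are consecutive on $F$, the angle of $F$ at $u$ is a turn,
and its angles at $v$ and $v'$ are switches. These chords join consecutive
switches of $F$, so they can be drawn without crossings.
\item Triangulate every face that still has length more than $g$.
\end{itemize}
The faces of $H$ are bounded by cycles of length at most $g$. By
Theorem~\ref{th:cyclic}, $H$ has a cyclic coloring with $c$ colors. Its color
classes are independent in $H$, and hence in $G$.

Suppose that $v\ne v'$ have the same color, and that $e\in E(v)$ and
$e'\in E(v')$ form an angle of a face $F$ of $G$. As $v$ and $v'$ are not
adjacent, this angle is at a third vertex $u$, and $v,u,v'$ are consecutive on
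$F$. It is a turn, because $e$ is isolated at $u$. Since $e$ belongs to a good
bundle at $v$, the angle of $F$ at $v$ is either a switch or a marked turn. The
same holds at $v'$.

If $F$ is directed, both angles are marked, so $v$ and $v'$ lie on a common
face of $H$. If $F$ is not directed, both angles are switches, so $v$ and $v'$
are adjacent in $H$. In either case they have different colors, a
contradiction. This proves Claim~\ref{cl:2}.\hfill$\Box$

\medskip

Define the \emph{gain} of a vertex $v$ by
\[
\gamma(v)=\max\{0,\;k(v)+|E(v)|-g\}.
\]
Among the $c$ sets of Claim~\ref{cl:2}, take one of largest total gain, and let
$S$ consist of its vertices of positive gain. The sets $E(v)$ with $v\in S$ are
pairwise disjoint, since $S$ is independent. Two arcs of the same set $E(v)$
have no common end outside $S$, since $G$ is simple. By Claim~\ref{cl:2}, we
can thus apply Lemma~\ref{lem:2} with $E=\bigcup_{v\in S}E(v)$. Applying
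Lemma~\ref{lem:1} to $G-S$ then gives
\begin{equation}\label{eq:main}
\begin{aligned}
g\,\tau(G)&\le g|S|+A(G-S)\le A(G)-\sum_{v\in S}\gamma(v)\\
&\le n+s-\frac1c\sum_{v\in V(G)}\gamma(v).
\end{aligned}
\end{equation}

We next observe that every vertex $v$ satisfies
\[
\gamma(v)\ge(6-g)(k(v)-1)-2j(v)-z(v).
\]
If $k(v)=1$, the right-hand side is at most 0. If $k(v)\ge2$, then
Claim~\ref{cl:1} gives $\gamma(v)\ge3k(v)-g-2j(v)-z(v)$, and we have
$3k-g-(6-g)(k-1)=(g-3)(k-2)\ge0$ for $k\ge 2$. Summing over all vertices and
using~\eqref{eq:z}, we get
\begin{equation}\label{eq:gain}
\sum_{v\in V(G)}\gamma(v)\ge(6-g)s-2t-4x.
\end{equation}

It remains to combine \eqref{eq:euler}, \eqref{eq:main} and \eqref{eq:gain}.
Recall that $t$ and $x$ are non-negative. If $g=4$, then $c=6$ and
\begin{eqnarray*}
4\,\tau(G)&\le& n+s-\tfrac16(2s-2t-4x)\\
&\le& n+\tfrac13(2s+t+4x)\;=\;n+\tfrac13(2n-8),
\end{eqnarray*}
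so $\tau(G)\le\tfrac{5n-8}{12}$. If $g=5$, then $c=8$ and
\begin{eqnarray*}
5\,\tau(G)&\le& n+s-\tfrac18(s-2t-4x)\\
&\le& n+\tfrac7{24}(3s+t+5x)\;=\;n+\tfrac7{24}(2n-10),
\end{eqnarray*}
so $\tau(G)\le\tfrac{19n-35}{60}$. In both cases this is~\eqref{eq:goal}, and
Theorem~\ref{th:main} is proved.\hfill$\Box$

\section*{Final remark}

Esperet, Lemoine and Maffray~\cite{ELM17} singled out $\tfrac{3n}{2g}$ as a
possible upper bound for $f_g(n)$. It holds for $g\ge6$ by~\cite{DPV26}. For
$g=4$ and $g=5$ it would give the ratios $0.375$ and $0.3$.
Theorem~\ref{th:main} lowers the ratios from about $0.462$ and $0.333$ to about
$0.417$ and $0.317$, but does not reach these values.

A better coloring theorem would not improve our argument for $g=4$. A vertex
with $k(v)=2$ and $j(v)=1$ has no guaranteed gain. If all other vertices have
$k(v)=1$ and $j(v)=0$, and $x=0$, then~\eqref{eq:euler} already gives
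$A(G)=\tfrac{5n-8}{3}$. To go below $\tfrac5{12}$, one therefore has to exploit
vertices where only three directed faces meet.

\end{document}
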